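\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Uu}{\mathcal U}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ul}{\underline}

\begin{document}

\title{Atoms and intervals in lattices of radicals of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime ring whose only prime ideal is zero is called a $*$-ring. Every such
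ring generates an atom in the lattice of special radicals. In 1988 Gardner
asked whether the prime radical is the upper radical of the essential
extensions of $*$-rings. We show that it is not: this upper radical even
contains a primitive ring. We prove that the topology of any quasi-Polish
space occurs as an initial interval in the lattices of supernilpotent
radicals, of special radicals and of $N$-radicals, and that the radicals in
this interval can be chosen to contain no $*$-ring. Consequently none of these
lattices is atomic, and each has atoms which are not generated by $*$-rings.
\end{abstract}
\maketitle

\section*{Introduction}

Since the work of Andrunakievich \cite{And}, the classical radicals of
associative rings have been studied as members of two complete lattices: the
lattice $\KK$ of supernilpotent radicals and the lattice $\Sp$ of special
radicals. Morita contexts entered the subject through \cite{Ami}, \cite{Jae}
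and \cite{Sands}. The supernilpotent radicals which are compatible with all
Morita contexts, strict or not, are known as {\em $N$-radicals}. They form a
third lattice $\NN$, which contains the Levitzki and Jacobson radicals. The
prime radical $\beta$ is the least element of each of these lattices. The
problem of describing the atoms, that is, the radicals immediately above
$\beta$, goes back to Andrunakievich and Ryabukhin \cite{AR}; see also
\cite{PR} and \cite{FJ91}.

The known source of atoms is the class of {\em $*$-rings}. These are the prime
rings all of whose proper homomorphic images belong to $\beta$. Every $*$-ring
generates an atom of $\Sp$ \cite{Kor} and an atom of $\KK$ \cite{FJ87}. Let
$*_k$ be the class of rings which have a $*$-ring as an essential ideal, cf.\
\cite{FJ85}. Gardner \cite{Gar} asked whether the upper radical $\Uu(*_k)$ is
equal to $\beta$. A positive answer would settle several other questions. Every
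supernilpotent radical other than $\beta$ would contain a $*$-ring, so $\KK$
and $\Sp$ would be atomic, and all their atoms would be generated by $*$-rings.
Moreover, $*_k$ would be the smallest special class with upper radical $\beta$;
the existence of such a class is a question of Leavitt. The closest earlier
work is that of France-Jackson, Wahyuni and Wijayanti \cite{FWW}, to which we
refer for this circle of problems. They proved that $\Uu(*_k)$ is an
$N$-radical, and that it equals $\beta$ if and only if it has a complement in
$\NN$.

We answer all of these questions in the negative, as consequences of a
realization theorem (Theorem \ref{th:main}). For every non-empty quasi-Polish
space $X$, for instance for every non-empty Polish space, we construct a
countable locally nilpotent prime ring $A$ in $\Uu(*_k)$ with the following
property. In each of the lattices $\KK$, $\Sp$, $\NN$ and $\Sp\cap\NN$, {\em the
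interval between $\beta$ and the radical generated by $A$ is isomorphic to the
lattice of open subsets of $X$}. A one-point space gives an atom containing no
$*$-ring. The real line gives a radical with no atom below it.

Our rings are built from square-zero layers indexed by a dense chain. The
construction is modelled on Hall's wreath powers of groups \cite{Hall} and on
Power's lexicographic products of triangular algebras \cite{Pow}. The prime
ideals form a chain without jumps, and we label them by points of $X$, in the
manner in which Polish spaces are represented as open images of the Sorgenfrey
line, cf.\ \cite{Pat}. The ring is self-similar enough that no supernilpotent
radical separates two prime factor rings with the same label. On the other
hand, the label can be recovered from the factor ring, and it is preserved by
any Morita context between prime rings with non-zero connecting maps. This
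provides enough radicals to realize every open set.

Section \ref{se:general} contains the general theory. In Section
\ref{se:normal} we use Morita contexts to compare radicals, and in Section
\ref{se:invariant} we define the invariant that reads the labels. The rings are
introduced in Section \ref{se:lex}, which already answers Gardner's question.
Section \ref{se:appl} contains the applications. We associate a ring to a
quasi-Polish space in Section \ref{se:space} and compute the resulting
intervals in Section \ref{se:intervals}. Finally, in Section \ref{se:primitive}
we show that $\Uu(*_k)$ is not contained in the Jacobson radical.

\medskip
{\bf Notations and conventions.}
Rings are associative and need not have a unit. Ideals are two-sided and prime
rings are non-zero. If $I$ is an ideal of $R$, then the prime ideals of $I$ are
the intersections $I\cap P$, where $P$ is a prime ideal of $R$ not containing
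$I$. The set of non-negative integers is denoted by $\omega$.

The following standard facts can be found in \cite{GW}. A {\em radical} is a
Kurosh--Amitsur radical, identified with its class of radical rings. A radical
$\gamma$ is {\em supernilpotent} if it contains $\beta$ and is closed under
taking ideals. In this case $\gamma(I)=I\cap\gamma(R)$ for every ideal $I$ of a
ring $R$. A class $\Cc$ of non-zero semiprime rings is {\em weakly special} if
it is closed under non-zero ideals and essential extensions. The rings with no
homomorphic image in $\Cc$ then form a supernilpotent radical $\Uu\Cc$, the {\em
upper radical} of $\Cc$, and
\begin{equation}\label{eq:upper}
\Uu\Cc(R)=\bigcap\{\,N\mid N\text{ is an ideal of }R,\ R/N\in\Cc\,\}.
\end{equation}
If $\Cc$ consists of prime rings, then $\Cc$ and $\Uu\Cc$ are called {\em
special}.

A {\em Morita context} $(R,S,V,W)$ consists of rings $R$ and $S$, an $R$-$S$
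bimodule $V$, an $S$-$R$ bimodule $W$, and bimodule maps $V\otimes_SW\to R$ and
$W\otimes_RV\to S$. These maps are written as products and satisfy
$(vw)v'=v(wv')$ and $(wv)w'=w(vw')$. They need not be surjective. A radical
$\gamma$ is {\em normal} if $V\gamma(S)W\subseteq\gamma(R)$ for every Morita
context. The $N$-radicals are the normal supernilpotent radicals.

Throughout, $\LL$ stands for any one of $\KK$, $\Sp$, $\NN$ and $\Sp\cap\NN$.
Each of them is closed under arbitrary intersections. As usual we call them
lattices, although they are not sets. We say that $\LL$ is {\em atomic} if each
of its members other than $\beta$ contains an atom of $\LL$.

\section{Morita contexts and lexicographic rings}\label{se:general}

\subsection{Normal classes}\label{se:normal}

Call a Morita context $(R,S,V,W)$ {\em non-degenerate} if $VsW\neq0$ for every
non-zero $s\in S$. Call a class $\Cc$ of non-zero semiprime rings {\em normal}
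if, in every non-degenerate context, $R\in\Cc$ and $S\neq0$ imply $S\in\Cc$.
The first lemma is a variant of the theory of normal classes of Nicholson and
Watters \cite{NW}. We prove it in the form needed here.

\begin{lemma}\label{le:normal}
The following assertions hold.
\begin{enumerate}[(i)]
\item Let $(R,S,V,W)$ be a Morita context and $N$ an ideal of $R$. Then
$N':=\{s\in S\mid VsW\subseteq N\}$ is an ideal of $S$, and there is a
non-degenerate context $(R/N,S/N',\bar V,\bar W)$.
\item If $(R,S,V,W)$ is non-degenerate, $R$ is prime and $S\neq0$, then $S$ is
prime and $VW\neq0$.
\item A normal class $\Cc$ is weakly special, and $\Uu\Cc$ is an $N$-radical.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. Clearly $N'$ is an ideal. Consider the sub-bimodules
$V_0:=\{v\mid vW\subseteq N\}$ and $W_0:=\{w\mid Vw\subseteq N\}$. By
associativity,
\begin{align*}
NV+VN'&\subseteq V_0,& WN+N'W&\subseteq W_0,\\
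V_0W+VW_0&\subseteq N,& WV_0+W_0V&\subseteq N'.
\end{align*}
So the structure maps descend to $\bar V:=V/V_0$ and $\bar W:=W/W_0$. The new
context is non-degenerate by the definition of $N'$.

\ul{(ii)}. For non-zero ideals $J,J'$ of $S$ we have
$0\neq(VJW)(VJ'W)\subseteq VJJ'W$, hence $JJ'\neq0$. Also $0\neq VSW\subseteq
VW$.

\ul{(iii)}. Let $I$ be an ideal of a ring $S$, and assume that $I$ is a
semiprime ring. If $IsI=0$ and $(s)$ is the ideal of $S$ generated by $s$, then
$(I\cap(s))^3=0$, so $I\cap(s)=0$. This forces $s=0$ if $s\in I$ or if $I$ is
essential. Thus the context $(S,I,I,I)$ given by multiplication is
non-degenerate, and so is $(I,S,I,I)$ when $I$ is essential. It follows that
$\Cc$ is weakly special.

In the situation of (i), if $R/N\in\Cc$ then $S/N'$ is zero or belongs to $\Cc$.
Hence $\Uu\Cc(S)\subseteq N'$, that is, $V\,\Uu\Cc(S)\,W\subseteq N$. Now apply
\eqref{eq:upper}.
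\end{proof}

\begin{example}\label{ex:star}
For a prime ring $R$, let $H(R)$ be the intersection of its non-zero prime
ideals, with $H(R)=R$ if there are none. Then
\[
R\in *_k\quad\Longleftrightarrow\quad H(R)\neq0 .
\]
Indeed, if $H(R)\neq0$ then its only prime ideal is $0$, so it is a $*$-ring.
Conversely, if an ideal $I$ of $R$ is a $*$-ring and $P\neq0$ is a prime ideal,
then $I/(I\cap P)$ is semiprime and lies in $\beta$. Hence $I\subseteq P$.
Therefore a ring belongs to $\Uu(*_k)$ if and only if each of its prime ideals
is the intersection of the strictly larger prime ideals.

The class $*_k$ is normal. To see this, take a non-degenerate context with
$R\in *_k$ and $S\neq0$, and a non-zero prime ideal $Q$ of the prime ring $S$.
By Lemma \ref{le:normal} (i) and (ii), with the two rings exchanged, the ideal
$\{r\in R\mid WrV\subseteq Q\}$ is prime or equal to $R$. It contains
$VQW\neq0$, so it contains $H(R)$. Thus $WH(R)V\subseteq H(S)$, and
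$WH(R)V\neq0$ because $(VW)H(R)(VW)\neq0$. We recover the result of \cite{FWW}
that $\Uu(*_k)\in\Sp\cap\NN$.
\end{example}

The next proposition allows us to compare radicals by testing them on the
factor rings of a single ring.

\begin{proposition}\label{pr:compare}
Let $A$ be a ring and $\lambda$ the least member of $\LL$ containing $A$. Let
$\gamma,\gamma'\in\LL$ with $\gamma\subseteq\lambda$. Assume that
$\gamma(R)\neq0$ implies $\gamma'(R)\neq0$ for every semiprime homomorphic
image $R$ of $A$. Then $\gamma\subseteq\gamma'$.
\end{proposition}

\begin{proof}
Let $\Cc$ be the class of non-zero rings $R$ such that $\gamma'(R)=0$ and
$\gamma(R)$ is essential in $R$. These rings are semiprime.

The class $\Cc$ is weakly special. Indeed, let $I$ be a non-zero ideal of
$R\in\Cc$. Then $\gamma'(I)=0$. A non-zero ideal $J$ of $I$ contains the
non-zero ideal $IJI$ of $R$, so it meets $I\cap\gamma(R)=\gamma(I)$. Next, let
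$I\in\Cc$ be an essential ideal of $R$. From $I\cap\gamma'(R)=0$ we get
$\gamma'(R)=0$. Every non-zero ideal of $R$ meets $I$, hence it meets
$\gamma(I)\subseteq\gamma(R)$.

If $\gamma$ and $\gamma'$ are normal, then so is $\Cc$. Take a non-degenerate
context with $R\in\Cc$. Since $V\gamma'(S)W\subseteq\gamma'(R)=0$, we have
$\gamma'(S)=0$. For a non-zero ideal $J$ of $S$, the ideal
$I:=VJW\cap\gamma(R)$ is non-zero, and $WIV\subseteq J\cap\gamma(S)$. Finally,
$WIV\neq0$ because $V(WIV)W\supseteq I^3\neq0$.

Put $\Cc':=\Cc$ if $\LL$ is $\KK$ or $\NN$. In the other two cases let $\Cc'$
consist of the prime rings in $\Cc$. By the above and Lemma \ref{le:normal},
$\Uu\Cc'\in\LL$. By assumption $A\in\Uu\Cc'$, so
$\gamma\subseteq\lambda\subseteq\Uu\Cc'$. A ring in $\gamma$ which is not in
$\gamma'$ would have a non-zero image $R$ with $\gamma'(R)=0$, and $R$ could be
chosen prime if $\gamma'$ is special. As $\gamma(R)=R$, this image would lie in
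$\Cc'$, a contradiction.
\end{proof}

\subsection{An invariant of prime rings}\label{se:invariant}

\begin{definition}
For a prime ring $R$, let $\Sigma(R)$ be the set of prime numbers $p$ for which
there are $u,u'\in R$ with $u\neq0$ and
\begin{equation}\label{eq:square}
u'xu'=p\,uxu\qquad\text{for all }x\in R.
\end{equation}
\end{definition}

Behind this definition is Martindale's extended centroid \cite{Mar}, in which
\eqref{eq:square} provides a square root of $p$. We will only use the identity
itself.

\begin{lemma}\label{le:sigma}
The following assertions hold.
\begin{enumerate}[(i)]
\item If $(R,S,V,W)$ is a Morita context between prime rings and $VW\neq0$, then
$\Sigma(R)=\Sigma(S)$. In particular $\Sigma(I)=\Sigma(R)$ for every non-zero
ideal $I$ of $R$.
\item Let $U$ be any family of sets of prime numbers. The prime rings $R$ with
$\Sigma(R)\notin U$ form a normal class. Its upper radical $\delta_U$ belongs to
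$\Sp\cap\NN$.
\item If $D$ is a simple unital ring with centre $Z$, then $p\in\Sigma(D)$ if
and only if $p$ is a square in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. Let $u,u'\in R$ be as in \eqref{eq:square}. Since $(VW)u(VW)\neq0$,
there are $w\in W$ and $v\in V$ with $wuv\neq0$. For $y\in S$,
\[
(wu'v)y(wu'v)=wu'(vyw)u'v=p\,(wuv)y(wuv).
\]
Thus $\Sigma(R)\subseteq\Sigma(S)$. As $V(WV)W=(VW)^2\neq0$, the reverse
inclusion follows by symmetry. For the last claim use the context $(R,I,I,I)$.

\ul{(ii)}. Combine part (i) with Lemma \ref{le:normal} (ii) and (iii).

\ul{(iii)}. If $z\in Z$ and $z^2=p$, take $u=1$ and $u'=z$. Conversely, the
algebra $D\otimes_ZD^{op}$ is simple, so it acts faithfully on $D$. Hence
\eqref{eq:square} gives $u'\otimes u'=p\,u\otimes u$. If $\varphi:D\to Z$ is a
$Z$-linear map with $\varphi(u)=1$, then $\varphi(u')^2=p$.
\end{proof}

\subsection{Lexicographic rings}\label{se:lex}

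Let $\Lambda$ be an infinite linearly ordered set which is {\em dense}, that is,
between any two elements there is a third one. For $F\subseteq\Lambda$ write
$F_{<q}:=\{r\in F\mid r<q\}$, and similarly for the other inequalities. Let $D$
be a unital algebra over a field. Let $(D_q)_{q\in\Lambda}$ be simple
subalgebras of $D$, containing its unit, such that
\[
D_q\subseteq D_r\qquad\text{whenever }r\leq q .
\]

We work in the ring of row- and column-finite matrices over $D$, with rows and
columns indexed by the finite subsets of $\Lambda$. For $q\in\Lambda$ and finite
sets $F,G\subseteq\Lambda_{>q}$, let $e(F,q,G)$ be the matrix with entry $1$ at
the positions
\[
(F\cup H,\ G\cup\{q\}\cup H),\qquad H\subseteq\Lambda_{<q}\text{ finite},
\]
and $0$ elsewhere. It is the matrix of the partial injection which deletes $q$,
replaces $G$ by $F$, and leaves the part below $q$ alone. We call $q$ its {\em
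level}. Composing partial injections we obtain, for $r<q$,
\begin{equation}\label{eq:rules}
\begin{aligned}
e(F,q,G)\,e(F',q,G')&=0,\\
e(F,q,G)\,e(F',r,G')&=e(F\cup F'_{<q},r,G')
 &&\text{if }F'_{\geq q}=G\cup\{q\},\\
e(F',r,G')\,e(F,q,G)&=e(F',r,G\cup\{q\}\cup G'_{<q})
 &&\text{if }G'_{\geq q}=F.
\end{aligned}
\end{equation}
The last two products vanish when the stated conditions fail.

These matrices are linearly independent over $D$. Indeed, in a finite linear
combination, the coefficient of a term $e(F,q,G)$ of highest level is the entry
at $(F,G\cup\{q\})$. The {\em level} of a non-zero combination is the highest
level of its terms.

\begin{definition}
Let $A_q$ be the sum of all $D_q\,e(F,q,G)$, and put
$A_I:=\bigoplus_{q\in I}A_q$ for $I\subseteq\Lambda$. The {\em lexicographic
ring} of $(\Lambda,(D_q))$ is $A:=A_\Lambda$.
\end{definition}

By \eqref{eq:rules}, $A_q^2=0$ and $A_qA_r+A_rA_q\subseteq A_r$ for $r<q$. So
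each $A_I$ is a ring. If $I$ is an initial segment of $J$, then $A_I$ is an
ideal of $A_J$ and $A_J/A_I\cong A_{J\setminus I}$. Consequently, for a
supernilpotent radical $\gamma$,
\begin{equation}\label{eq:convex}
A_J\in\gamma\text{ and }I\text{ convex in }J\quad\Longrightarrow\quad
A_I\in\gamma .
\end{equation}
We abbreviate $A_{\Lambda_{\leq q}}$ to $A_{\leq q}$, and so on.

\begin{theorem}\label{th:lex}
A lexicographic ring $A$ has the following properties.
\begin{enumerate}[(i)]
\item $A$ is locally nilpotent.
\item An ideal which has an element of level $q$ contains $A_{<q}$.
\item The proper semiprime ideals of $A$ are the ideals $A_L$, where $L$ is a
(possibly empty) initial segment such that $\Lambda\setminus L$ is non-empty and
has no least element. All of them are prime.
\item $A\in\Uu(*_k)$.
\item Let $I\subseteq\Lambda$ be infinite and convex, and let $I^+$ be the set
of elements lying above all of $I$. Then $A_I$ is isomorphic to the ring of
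finitely supported matrices, indexed by the finite subsets of $I^+$, over the
lexicographic ring of $(I,(D_q)_{q\in I})$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ul{(i)}. For finite $I$, the ring $A_I$ is a finite iterated extension of
square-zero rings. Hence it is nilpotent.

\ul{(ii)}. Let the element be $x=\sum_{j=1}^nd_j\,e(F_j,q_j,G_j)$, with distinct
triples, $d_1\neq0$ and $q_j\leq q_1=q$. Fix $r<q$ and finite sets
$F,G\subseteq\Lambda_{>r}$. By density there is $s$ with $r<s<q$ which is
smaller than all elements of $F$, differs from all $q_j$, and belongs to no
$G_j$. Put
\[
a:=e(F,s,F_1),\qquad b:=e(G_1\cup\{q,s\},r,G).
\]
Suppose that $e(F_j,q_j,G_j)\,b\neq0$. By \eqref{eq:rules} we have $q_j\neq r$,
and $q_j<r$ would force $s\in G_j$. So $q_j>r$ and $q_j\in G_1\cup\{q,s\}$. It
follows that $q_j=q$ and $G_j=G_1$, and the product is $e(F_j\cup\{s\},r,G)$.
Left multiplication by $a$ kills this product unless $F_j=F_1$. Therefore
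\[
axb=d_1\,e(F,r,G).
\]
Since $D_q$ is simple, $1=\sum_ic_id_1c_i'$ for some $c_i,c'_i\in D_q$. For
$d\in D_r$ we have $c_ia\in A_s$ and $c_i'db\in A_r$, and
$\sum_i(c_ia)x(c'_idb)=d\,e(F,r,G)$.

\ul{(iii)}. Let $J$ be a proper semiprime ideal and $L$ the set of levels of its
non-zero elements. For $q\in L$, part (ii) gives $A_{\leq q}^2\subseteq
A_{<q}\subseteq J$, so $A_{\leq q}\subseteq J$. Thus $L$ is a proper initial
segment and $J=A_L$. If $q$ were the least element of $\Lambda\setminus L$, then
again $A_{\leq q}^2\subseteq J$, and we would get $q\in L$.

Conversely, let $L$ be as in the statement, and take two ideals not contained in
$A_L$. By (ii), there are $r<q$ outside $L$ such that both ideals contain
$A_{\leq q}$. Their product contains
$e(\emptyset,q,\emptyset)\,e(\{q\},r,\emptyset)=e(\emptyset,r,\emptyset)\notin
A_L$. So $A_L$ is prime.

\ul{(iv)}. A prime ideal $A_L$ is the intersection of the ideals $A_{\leq r}$,
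where $r\notin L$ and $r$ is not the greatest element of $\Lambda$. They contain
$A_L$ strictly, and they are prime by (iii) and density. Now use Example
\ref{ex:star}.

\ul{(v)}. Send $d\,e(F,q,G)$ to the matrix whose only non-zero entry is
$d\,e(F\cap I,q,G\cap I)$, placed at $(F\cap I^+,G\cap I^+)$. This defines an
additive bijection. It is multiplicative because each condition in
\eqref{eq:rules} splits into the same condition inside $I$ and the equality of
the two adjacent subsets of $I^+$.
\end{proof}

\begin{example}\label{ex:gardner}
Take $\Lambda=\QQ$, and let all $D_q$ be equal to a field $k$. Then $A$ is a
prime $k$-algebra of countable dimension which belongs to $\Uu(*_k)$. Hence
$\Uu(*_k)\neq\beta$.
\end{example}

\section{Applications to lattices of radicals}\label{se:appl}

We now choose the chain $\Lambda$ and the algebras $D_q$ so that they encode a
topological space. Let $\prec$ be a transitive relation on a countable set $B$.
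An {\em ideal} of $(B,\prec)$ is a non-empty subset $x\subseteq B$ such that
$a\prec b\in x$ implies $a\in x$, and such that for $a,b\in x$ there is $c\in x$
with $a\prec c$ and $b\prec c$. The sets $U_b:=\{x\mid b\in x\}$ form a basis of
a topology on the set of ideals. Note that $a\prec b$ implies $U_b\subseteq
U_a$.

By a theorem of de Brecht, Pauly and Schr\"oder \cite{BPS}, the spaces obtained
in this way are, up to homeomorphism, exactly the {\em quasi-Polish spaces} of
\cite{dB}. The reader may take this as the definition. Every Polish space is of
this form; see \cite{dB2} for a direct proof.

\subsection{A ring associated to a quasi-Polish space}\label{se:space}

Let $X\neq\emptyset$ be the space of ideals of $(B,\prec)$. We discard the
elements $b$ with $U_b=\emptyset$, which does not change $X$. Then for every
$b\in B$ there is $c\in B$ with $b\prec c$. After renaming, we assume that $B$
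is a set of prime numbers.

Let $T$ be the set of sequences $t=(t_1,t_2,\dots)$ in $\omega$, ordered
lexicographically. It has a least element $\mathbf 0$ and no greatest element.
Every non-empty subset has an infimum, which is found by minimizing one
coordinate after the other. Let $\Lambda$ be the set of eventually zero
sequences other than $\mathbf 0$. It is countable, and between any two elements
of $T$ there is an element of $\Lambda$.

A {\em node} is a non-empty finite sequence in $\omega$. We write
$t|n:=(t_1,\dots,t_n)$ for $n\geq1$ and denote concatenation by juxtaposition.
For a node $s$, put
\[
[s]:=\{st\mid t\in T\},\qquad \Lambda_s:=\{sq\mid q\in\Lambda\}.
\]
The set $[s]$ is convex in $T$, has least element $s\mathbf 0$ and has no
greatest element. The set $\Lambda_s=(\Lambda\cap[s])\setminus\{s\mathbf 0\}$ is
convex in $\Lambda$.

We give each node $s$ a label $\ell(s)\in B$. Label the nodes of length one so
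that every element of $B$ occurs. For each $b\in B$, fix a sequence
$(c_{b,m})_{m\in\omega}$ in $\{c\in B\mid b\prec c\}$ in which every element of
this set occurs infinitely often. Then put $\ell(sm):=c_{\ell(s),m}$. For $t\in
T$, the set
\[
f(t):=\{p\in B\mid p\prec\ell(t|n)\text{ for some }n\}
\]
is an ideal of $(B,\prec)$, and it contains every $\ell(t|n)$. The map
$f:T\to X$ is surjective. Indeed, every ideal has a cofinal sequence $b_1\prec
b_2\prec\cdots$, and there is $t\in T$ with $\ell(t|n)=b_n$ for all $n$.

Next we define the coefficient algebras. Let $\Theta$ be the set of pairs
$(p,s)$, where $p\in B$ and $s$ is a node, such that $p\prec\ell(s)$ but
$p\not\prec\ell(s')$ for every node $s'$ which is a proper initial part of $s$.
For $i=(p,s)\in\Theta$, let $M_i$ be a copy of the matrix algebra $M_2(\QQ)$.
Let $K_i\cong\QQ(\sqrt p)$ be its subfield generated by
$\left(\begin{smallmatrix}0&p\\1&0\end{smallmatrix}\right)$. For $t\in T$, put
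\[
D_{i,t}:=\begin{cases}
M_i&\text{if $t$ lies below }[s],\\
K_i&\text{if }t\in[s],\\
\QQ&\text{if $t$ lies above }[s].
\end{cases}
\]
Let $C$ be the tensor product of countably infinitely many copies of
$M_2(\QQ)$, and define
\[
D_t:=C\otimes\bigotimes_{i\in\Theta}D_{i,t}\ \subseteq\
D:=C\otimes\bigotimes_{i\in\Theta}M_i .
\]
Tensor products are over $\QQ$, and an infinite one is the direct limit of the
finite ones.

The algebras $D_t$ decrease as $t$ increases. For fixed $i$ and $t$, we have
$D_{i,q}=D_{i,t}$ for all $q>t$ sufficiently close to $t$. Hence
\begin{equation}\label{eq:union}
D_t=\bigcup\{D_q\mid q\in\Lambda,\ q>t\}.
\end{equation}
A prime $p$ occurs in a pair $(p,s)\in\Theta$ with $t\in[s]$ if and only if
$p\in f(t)$, and this pair is then unique. So $D_t$ is the tensor product of a
central simple $\QQ$-algebra with
\[
Z_t:=\bigotimes_{p\in f(t)}\QQ(\sqrt p).
\]
By Kummer theory $Z_t$ is a field, and the primes which are squares in it are
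those in $f(t)$. Thus $D_t$ is simple with centre $Z_t$, and Lemma
\ref{le:sigma} (iii) gives $\Sigma(D_t)=f(t)$.

Until the end of Section \ref{se:intervals}, $A$ denotes the lexicographic ring
of $(\Lambda,(D_q)_{q\in\Lambda})$. We call it the ring {\em associated} to $X$.

\begin{proposition}\label{pr:ring}
The ring $A$ associated to $X$ has the following properties.
\begin{enumerate}[(i)]
\item $A$ is countable, locally nilpotent and prime. Its proper semiprime ideals
are the prime ideals $A_{\leq t}$, for $t\in T$, with factor rings $A_{>t}$.
\item $\Sigma(A_{>t})=f(t)$ for all $t\in T$.
\item Up to isomorphism, the ring $A_{\Lambda_s}$ depends only on the label
$\ell(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ul{(i)}. Taking infima in $T$, we see that the non-empty final segments of
$\Lambda$ without a least element are the sets $\Lambda_{>t}$. Now apply Theorem
\ref{th:lex}, and note that $A_{\leq\mathbf 0}=0$.

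\ul{(ii)}. The matrices in $A_{>t}$ have entries in $D_t$. Let $p\in f(t)$ and
choose $z\in Z_t$ with $z^2=p$. By \eqref{eq:union}, $z\in D_q$ for some $q>t$ in
$\Lambda$. Then $u:=e(\emptyset,q,\emptyset)$ and $u':=zu$ satisfy
\eqref{eq:square} in $A_{>t}$.

Conversely, let $u\neq0$ and $u'$ satisfy \eqref{eq:square} in $A_{>t}$. The
coefficient of a term of highest level in $u$ is a non-zero entry $w$ of $u$, at
a position $(F,G)$ with $F,G\subseteq\Lambda_{>t}$. Let $w'$ be the entry of $u'$
at the same position. Given $d\in D_t$, choose $r\in\Lambda_{>t}$ such that
$d\in D_r$, and such that $r$ lies below $F\cup G$ and below the levels of all
terms of $u$ and $u'$. Substitute $x=d\,e(G,r,F)$ in \eqref{eq:square}. The
terms of $u$ and $u'$ leave the part of a set in $\Lambda_{\leq r}$ alone, so
comparison of the entries at $(F,G\cup\{r\})$ gives
\[
w'dw'=p\,wdw .
\]
As $d$ was arbitrary, $p\in\Sigma(D_t)=f(t)$.

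\ul{(iii)}. The set $\Lambda_s^+$ is countably infinite, and $q\mapsto sq$ is an
order isomorphism $\Lambda\to\Lambda_s$. By Theorem \ref{th:lex} (v), it
suffices to show that the family $(D_{sq})_{q\in\Lambda}$, with its inclusion
maps, depends only on $b:=\ell(s)$ up to isomorphism. We divide the pairs
$i=(p,s')\in\Theta$ into three groups.

If $[s']\cap[s]=\emptyset$, then $D_{i,sq}$ does not depend on $q$, and it equals
$\QQ$ or $M_i$. The tensor product of $C$ with all these factors is isomorphic
to $C$.

If $s'$ is an initial part of $s$, possibly $s$ itself, then $D_{i,sq}=K_i$ for
all $q$. By transitivity of $\prec$, these pairs correspond bijectively to the
primes $p\prec b$. Together they contribute $\bigotimes_{p\prec b}\QQ(\sqrt p)$.

In the remaining case $s'=sv$ for a node $v$. The labels $\ell(sv)$ are
determined by $b$ and $v$. The pair $(p,sv)$ lies in $\Theta$ if and only if
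$p\not\prec b$, $p\prec\ell(sv)$, and $p\not\prec\ell(sv')$ for all nodes $v'$
which are proper initial parts of $v$. This condition involves only $b$, $p$ and
$v$. Finally, $D_{i,sq}$ is determined by $p$ and the position of $q$ relative
to $[v]$. So the contribution of the third group also depends only on $b$.
\end{proof}

\subsection{Initial intervals}\label{se:intervals}

For $b\in B$, write $A[b]$ for any of the isomorphic rings $A_{\Lambda_s}$ with
$\ell(s)=b$. To a supernilpotent radical $\gamma$ we assign the open subset
\[
\Phi(\gamma):=\bigcup\{U_b\mid b\in B,\ A[b]\in\gamma\}
\]
of $X$. For $t\in T$ and $n\geq1$, put
\[
J_n(t):=A_{\Lambda_{t|n}\cap\Lambda_{>t}} .
\]
The index set is a non-empty initial segment of $\Lambda_{>t}$, so $J_n(t)$ is a
non-zero ideal of $A_{>t}$. If $q>t$, then $[t|n]$ lies below $q$ for large $n$.
Hence, by Theorem \ref{th:lex} (ii), every non-zero ideal of $A_{>t}$ contains
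some $J_n(t)$.

\begin{lemma}\label{le:open}
For a supernilpotent radical $\gamma$ and $t\in T$, the following are
equivalent.
\begin{enumerate}[(i)]
\item $\gamma(A_{>t})\neq0$;
\item $J_n(t)\in\gamma$ for some $n$;
\item $f(t)\in\Phi(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)\Leftrightarrow(ii)}$. This follows from the preceding paragraph, since
$\gamma$ is closed under ideals.

$\ul{(ii)\Rightarrow(iii)}$. Put $s:=t|n$ and $b:=\ell(t|(n+1))$, so that
$f(t)\in U_b$. There are infinitely many $m$ with $\ell(sm)=b$. Choose one with
$m>t_{n+1}$. Then $\Lambda_{sm}$ is a convex subset of
$\Lambda_s\cap\Lambda_{>t}$, and \eqref{eq:convex} gives $A[b]\in\gamma$.

$\ul{(iii)\Rightarrow(ii)}$. Take $b\in f(t)$ with $A[b]\in\gamma$, and $n$ with
$b\prec\ell(t|n)$. Let $s$ be a node with label $b$. There is $m$ with
$\ell(sm)=\ell(t|n)$. Since $\Lambda_{sm}$ is convex in $\Lambda_s$, Proposition
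\ref{pr:ring} (iii) and \eqref{eq:convex} give
$A_{\Lambda_{t|n}}\cong A_{\Lambda_{sm}}\in\gamma$. A second application of
\eqref{eq:convex} shows that $J_n(t)\in\gamma$.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a non-empty quasi-Polish space and $A$ the associated ring. Let $\LL$
be one of the lattices $\KK$, $\Sp$, $\NN$ and $\Sp\cap\NN$, and let $\lambda$
be its least member containing $A$. Then the following assertions hold.
\begin{enumerate}[(i)]
\item $\Phi$ is an isomorphism from the interval
$\{\gamma\in\LL\mid\beta\subseteq\gamma\subseteq\lambda\}$ onto the lattice of
open subsets of $X$.
\item $\lambda$ contains no $*$-ring.
\end{enumerate}
\end{theorem}

\begin{proof}
\ul{(i)}. Clearly $\Phi$ preserves inclusions. Let $\gamma,\gamma'$ belong to the
interval, with $\Phi(\gamma)\subseteq\Phi(\gamma')$. The non-zero semiprime
images of $A$ are the rings $A_{>t}$, and by Lemma \ref{le:open},
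$\gamma(A_{>t})\neq0$ implies $\gamma'(A_{>t})\neq0$. So
$\gamma\subseteq\gamma'$ by Proposition \ref{pr:compare}.

It remains to prove surjectivity. An open set $U\subseteq X$ is a family of sets
of prime numbers, so Lemma \ref{le:sigma} (ii) provides a radical
$\delta_U\in\Sp\cap\NN$. Then $\gamma:=\lambda\cap\delta_U$ lies in the interval.
Since $f$ is surjective, we will have $\Phi(\gamma)=U$ once we show that
$f(t)\in\Phi(\gamma)$ if and only if $f(t)\in U$.

If $f(t)\notin U$, then $\delta_U(A_{>t})=0$ by Proposition \ref{pr:ring} (ii)
and \eqref{eq:upper}. Hence $f(t)\notin\Phi(\gamma)$ by Lemma \ref{le:open}.

If $f(t)\in U$, choose $b\in f(t)$ with $U_b\subseteq U$, and $n$ with
$b\prec\ell(t|n)$. Then $f(r)\in U$ for all $r\in[t|n]$. A prime image $R$ of
$J_n(t)$ is isomorphic to a non-zero ideal of some $A_{>r}$, where $r\geq t$ and
$J_n(t)\not\subseteq A_{\leq r}$. Such an $r$ lies between $t$ and an element of
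$[t|n]$, so $r\in[t|n]$. By Lemma \ref{le:sigma} (i) and Proposition
\ref{pr:ring} (ii), $\Sigma(R)=f(r)\in U$. This proves that $J_n(t)\in\delta_U$.
Also $J_n(t)\in\lambda$ by \eqref{eq:convex}. So $f(t)\in\Phi(\gamma)$ by Lemma
\ref{le:open}.

\ul{(ii)}. The radical $\Uu(*_k)$ belongs to $\LL$ by Example \ref{ex:star}, and
it contains $A$ by Theorem \ref{th:lex} (iv). Hence
$\lambda\subseteq\Uu(*_k)$.
\end{proof}

\begin{corollary}\label{co:atoms}
Each of the lattices $\KK$, $\Sp$, $\NN$ and $\Sp\cap\NN$ has the following
properties.
\begin{enumerate}[(i)]
\item It has an atom which contains no $*$-ring.
\item It is not atomic.
\item Every finite distributive lattice is isomorphic to one of its initial
intervals.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main}. For (i) let $X$ be a point. For (ii) take $X=\RR$,
which has no minimal non-empty open subset. For (iii) let $\prec$ be a
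(reflexive) partial order on a finite set $B$. All ideals are then principal,
and the open subsets of $X$ correspond to the upward closed subsets of $B$. By
Birkhoff's theorem, every finite distributive lattice with more than one element
arises in this way.
\end{proof}

The next corollary answers Leavitt's question, in a stronger form.

\begin{corollary}\label{co:leavitt}
Every special class with upper radical $\beta$ properly contains another special
class with upper radical $\beta$. In particular, there is no smallest such
class.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} with $X\cong\RR$ and $\LL=\Sp$. Let $\Mm$ be a
special class with $\Uu\Mm=\beta$. Since $A\notin\beta$, there is $t\in T$ with
$A_{>t}\in\Mm$. Let $\lambda'\subseteq\lambda$ be the special radical with
$\Phi(\lambda')=X\setminus\{f(t)\}$, and put
\[
\Mm':=\{R\in\Mm\mid\lambda(R)=0\text{ or }\lambda'(R)\neq0\}.
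\]
A supernilpotent radical vanishes on a prime ring if and only if it vanishes on
any given non-zero ideal of it. Hence $\Mm'$ is a special class. It does not
contain $A_{>t}$, by Lemma \ref{le:open}.

Put $\gamma:=\Uu\Mm'$. The members of $\Mm$ which lie in $\lambda'$ belong to
$\Mm'$. So a ring in $\gamma\cap\lambda'$ has no image in $\Mm$, that is,
$\gamma\cap\lambda'=\beta$. Therefore the open set $\Phi(\gamma\cap\lambda)$ is
contained in $\{f(t)\}$. It must be empty, and $\gamma\cap\lambda=\beta$.
Suppose now that a ring in $\gamma$ has an image $R\in\Mm$. Then $R\notin\Mm'$,
so $\lambda(R)$ is a prime ring in $\gamma\cap\lambda=\beta$, which is
impossible. Thus $\gamma=\beta$.
\end{proof}

\subsection{A primitive ring in Gardner's radical}\label{se:primitive}

Lexicographic rings are locally nilpotent, so one might still hope that
$\Uu(*_k)$ is contained in the Levitzki radical. By allowing certain infinite
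sums we show that this fails as well.

\begin{theorem}\label{th:primitive}
The radical $\Uu(*_k)$ contains a ring which is both left and right primitive.
In particular, it is not contained in the Jacobson radical.
\end{theorem}

\begin{proof}
Let $A$ now be the lexicographic ring with $\Lambda=\RR$ and all $D_q=\QQ$. The
inverse limit of the rings $A/A_{\leq t}$, for $t\in\RR$, consists of the formal
linear combinations of the $e(F,q,G)$ which have only finitely many terms above
any given level. Define the degree of $e(F,q,G)$ as $|G|+1-|F|$. By
\eqref{eq:rules}, degrees add in non-zero products. So the formal combinations
which involve only finitely many degrees form a $\mathbb Z$-graded subring $R$
of the inverse limit. Let $R_{\leq t}$ be the kernel of the surjection $R\to
A/A_{\leq t}$.

We claim that the ideal generated by a non-zero $x\in R$ of level $q$ contains
$R_{\leq t}$ for all $t<q$. Let $c\,e(F,q,G)$ be a term of $x$ of highest level,
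and let $y=\sum_jc_j\,e(F_j,r_j,G_j)\in R_{\leq t}$. Only countably many real
numbers occur in $x$ and $y$, as levels or as members of the finite sets. Call
the other real numbers {\em new}. Choose distinct new numbers $s_j$, with
$r_j<s_j<\min(q,r_j+1)$ and $s_j$ below all elements of $F_j$. Then choose sets
$H_j\subseteq(s_j,q)$ of new numbers, containing none of the $s_i$, with
$|H_j|=|F_j|$. Put
\[
a_j:=e(F_j,s_j,F\cup H_j),\qquad b_j:=e(G\cup\{q,s_j\}\cup H_j,r_j,G_j).
\]
The degree of $a_j$ is $|F|+1$, and the degree of $b_j$ is that of
$e(F_j,r_j,G_j)$ minus $|G|+2$. Hence $a:=\sum_ja_j$ and $b:=\sum_jc_jb_j$ lie in
$R$.

As in the proof of Theorem \ref{th:lex} (ii), a term of $x$ has non-zero product
with $b_j$ only if it is a multiple of some $e(F',q,G)$. Indeed, a term of level
below $r_j$ would have to involve $s_j$, and a level strictly between $r_j$ and
$q$ would have to lie in $\{s_j\}\cup H_j$. Moreover,
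\[
e(F',q,G)\,b_j=e(F'\cup H_j\cup\{s_j\},r_j,G_j).
\]
For $i\neq j$, left multiplication by $a_i$ kills this element. For otherwise
\eqref{eq:rules} would give $s_i\in F'\cup H_j\cup\{s_j\}$ if $s_i>r_j$, and
$s_j\in F\cup H_i$ if $s_i<r_j$. Left multiplication by $a_j$ gives
$e(F_j,r_j,G_j)$ if $F'=F$, and $0$ otherwise. Thus $axb=cy$, which proves the
claim.

By the claim, every proper homomorphic image of $R$ is an image of $A$. It is
therefore locally nilpotent and not in $*_k$, by Theorem \ref{th:lex}. The ring
$R$ itself is not in $*_k$ either, since the $R_{\leq t}$ are non-zero prime
ideals with intersection zero. So $R\in\Uu(*_k)$.

Finally, $z:=\sum_{n\geq1}e(\emptyset,-n,\emptyset)\in R$ is homogeneous of
degree one. It is not nilpotent, because its coefficients are positive and
\[
e(\emptyset,-m,\emptyset)\cdots e(\emptyset,-2,\emptyset)\,
e(\emptyset,-1,\emptyset)\neq0\qquad\text{for all }m .
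\]
If $R$ were a Jacobson radical ring, there would be $w\in R$ with $w=z+zw$.
Then $w=z+\dots+z^m+z^mw$ for all $m$. Taking $m$ large shows that the
component of $w$ in any degree $d\geq1$ is $z^d\neq0$, which is impossible. So
$R$ has a left primitive and a right primitive homomorphic image. Its proper
images are locally nilpotent, hence $R$ itself is left and right primitive.
\end{proof}

\end{document}
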